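\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{question}{Question}

\title{Every polycube is stably a fundamental domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P\subset\RR^n$ be a polycube, that is, a finite union of unit cubes
with integral vertices. Gruslys, Leader and Tan proved Chalcraft's
conjecture that $\RR^d$ can be tiled by congruent copies of
$P\times[0,1]^{d-n}$ when $d$ is large.

We prove that such a tiling can always be obtained as the orbit of a single
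tile under a group. More precisely, $P\times[0,1]^{d-n}$ is a fundamental
domain of a Bieberbach group for all large $d$. We also prove the analogous
statement for subsets of $(\ZZ/q\ZZ)^n$, where $q$ is a prime power. It gives
a symmetric form of Gruslys' theorem on partitions of the hypercube, and it
covers the case of Gruslys' conjecture on discrete tori which was not
decided by Bonamy, Morrison and Scott.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{tile} is a finite non-empty subset $T$ of $\ZZ^n$, and
the associated \emph{polycube} is $T+[0,1]^n\subset\RR^n$. We do not require
it to be connected. For $d\ge n$ we identify $\ZZ^n$ with
$\ZZ^n\times\{0\}\subset\ZZ^d$. If a group $\Gamma$ acts on a set $X$, then
$T\subset X$ is called a \emph{fundamental set} if every element of $X$ is
equal to $\gamma(t)$ for exactly one pair $(\gamma,t)\in\Gamma\times T$. The
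action is then necessarily free.

A tile need not tile $\ZZ^n$. For example it may enclose a hole which no
other copy can fill. Chalcraft conjectured that all such obstructions
disappear in higher dimension, and this was proved by Gruslys, Leader and Tan
\cite{GLT}: for every tile $T$ there is a $d$ such that $\ZZ^d$ can be
partitioned into isometric copies of $T$. Their tilings are assembled slice by
slice, by repeatedly moving uncovered points into new dimensions. The
construction does not provide symmetries carrying a given tile to all the
others.

The difference between tiling space and being a fundamental domain is the
subject of the second part of Hilbert's eighteenth problem. Reinhardt found a
polyhedron which tiles $\RR^3$ but is not a fundamental domain of any group of
isometries, and Heesch found such a polygon in $\RR^2$. We refer to \cite{GS}
for a survey, and to \cite{KV} for an algorithm which decides whether a
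polyomino admits a tile-transitive (\emph{isohedral}) tiling of the plane.
So \cite{GLT} leaves the following question, which is Chalcraft's problem with
Hilbert's requirement added.

\begin{question}
Does every polycube become a fundamental domain of a crystallographic group
after it is multiplied by a unit cube of sufficiently high dimension?
\end{question}

We do not know of an earlier discussion of this question. Groups of
translations are of no use for it, since $T$ tiles $\ZZ^d$ by translations only
if it already tiles $\ZZ^n$ in this way. Our main result is that the answer is
nevertheless positive. Recall that a \emph{Bieberbach group} is a discrete
cocompact group of isometries of $\RR^d$ which acts freely. Its
\emph{holonomy group} is the finite group formed by the linear parts of its
elements. We let $\Sym_d$ act on $\ZZ^d$ and on $\RR^d$ by permuting the
coordinates.

\begin{theorem}
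\label{thmain}
Let $T\subset\ZZ^n$ be a tile. For every sufficiently large $d$ there is a
subgroup $\Gamma$ of $\ZZ^d\rtimes\Sym_d$ with the following properties.
\begin{enumerate}
\item $T$ is a fundamental set for $\Gamma$ in $\ZZ^d$, and $T+[0,1)^d$ is a
fundamental set for $\Gamma$ in $\RR^d$.
\item $\Gamma$ is a Bieberbach group which preserves the orientation.
\item The holonomy group of $\Gamma$ is nilpotent, and every prime dividing its
order divides $|T|$.
\end{enumerate}
Moreover, given finitely many pairwise disjoint tiles in $\ZZ^n$ with the same
cardinality, the same $d$ and $\Gamma$ may be used for all of them.
\end{theorem}

\begin{corollary}
If $P\subset\RR^n$ is a polycube and $d$ is large, then $P\times[0,1]^{d-n}$
tiles $\RR^d$ isohedrally, and it is a fundamental domain of a closed
orientable flat manifold.
\end{corollary}

We do not use \cite{GLT}, so we also obtain a new proof of Chalcraft's
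conjecture.

The same problem has been studied for finite grids. Answering a question of
Offner, Gruslys \cite{Gr} showed that if $T\subset\{0,1\}^n$ and $|T|$ is a
power of $2$, then some $\{0,1\}^d$ can be partitioned into isometric copies of
$T$. Partitions of the hypercube into the images of $T$ under a group are known
for special $T$. The classical examples are the Hamming codes, and Ramras
\cite{Ra} treated isometrically embedded trees. We prove that they exist for
all admissible $T$.

\begin{theorem}
\label{thfinite}
Let $q>1$ be a power of a prime $p$, and let $T\subset(\ZZ/q\ZZ)^n$ be such that
$|T|$ is a power of $p$. Then for every sufficiently large $d$, the set $T$ is a
fundamental set in $(\ZZ/q\ZZ)^d$ for a subgroup of
$(\ZZ/q\ZZ)^d\rtimes\Sym_d$.
\end{theorem}

The condition on $|T|$ is clearly necessary. The condition on $q$ cannot be
dropped either. Indeed, suppose that two primes $p<\ell$ divide $q$, and let $T$
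consist of $p$ elements of the subgroup $L\subset\ZZ/q\ZZ$ of order $\ell$.
Every image of $T$ lies in a single coset of $L^d$, and $p$ does not divide
$|L^d|$.

Gruslys conjectured that his theorem, stated for induced subgraphs, extends to
Cartesian powers of all finite vertex-transitive graphs \cite{Gr}. Bonamy,
Morrison and Scott \cite{BMS} considered the tori $C_q^n$, that is, the powers
of the cycle of length $q$. They proved the conjecture for even $q$, and they
disproved it when $q$ is odd and not a prime power. The group
$(\ZZ/q\ZZ)^d\rtimes\Sym_d$ acts on $C_q^d$ by graph automorphisms, so Theorem
\ref{thfinite} contains the remaining case in a stronger form.

\begin{corollary}
Let $q\ge3$ be a prime power, and let $H$ be an induced subgraph of $C_q^n$
whose order divides a power of $q$. For large $d$ the vertices of $C_q^d$ can be
partitioned into induced copies of $H$, which are permuted simply transitively
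by a group of automorphisms of $C^d_q$.
\end{corollary}

The positive results of \cite{Gr,BMS} are deduced from a general partition
theorem of Gruslys, Leader and Tomon \cite{GLTo}. Our method is algebraic.
Let $A$ be $\ZZ$ or $\ZZ/q\ZZ$, and let $Y$ be a finite set. We say that a
subgroup of $A^Y\rtimes\Sym(Y)$ is \emph{of $I$-type} if it acts simply
transitively on $A^Y$. For $A=\ZZ$ these are the quotient groups of the
semigroups of $I$-type of Gateva-Ivanova and Van den Bergh \cite{GV}, who showed
that they are Bieberbach groups with the unit cube as a fundamental domain. See
also \cite{ESS,JO}. The groups in Theorems \ref{thmain} and \ref{thfinite} will
be kernels of homomorphisms defined on groups of $I$-type. These homomorphisms
are supplied by the following extension theorem. If $Y\subset Y'$ then we
identify $A^Y$ with the set of vectors in $A^{Y'}$ which vanish outside $Y$.

\begin{theorem}
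\label{thext}
Let $q>1$ be a power of a prime $p$, put $A=\ZZ/q\ZZ$, and let $E$ be a vector
space over $\FF_p$. Let $\varphi:A^n\to E$ be an arbitrary map. Then there are
a finite set $Y\supset\{1,\ldots,n\}$, a group $G\subset A^Y\rtimes\Sym(Y)$ of
$I$-type, a homomorphism $\chi:G\to E$ and a map $\Phi:A^Y\to E$ extending
$\varphi$, such that
\begin{equation}
\label{eqhom}
\Phi(g(u))=\Phi(u)+\chi(g)\qquad\text{for all $g\in G$, $u\in A^Y$.}
\end{equation}
\end{theorem}

\begin{example}
The tile $T=\{0,2\}\subset\ZZ$ is not a fundamental set for a group of
translations of any $\ZZ^d$, since a subgroup of index $2$ contains $2\ZZ^d$.
Let $\tau$ exchange the coordinates of $\ZZ^2$. The maps
$u\mapsto w+\tau^{w_1+w_2}u$, with $w\in\ZZ^2$, form a group $G$ of $I$-type.
It is the Klein bottle group which appears in \cite{GV}. Put
\[
\Phi(u)=\binom{u_1+u_2}{2}+u_2 \pmod 2.
\]
If $a=w_1+w_2$ and $s=u_1+u_2$, then
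$\binom{a+s}{2}=\binom a2+\binom s2+as$, whereas the second coordinate of
$\tau^au$ is congruent to $u_2+as$ modulo $2$. The two terms $as$ cancel, and
$\Phi(w+\tau^au)=\Phi(u)+\Phi(w)$. Since $\Phi(0,0)=0$ and $\Phi(2,0)=1$, the
tile $T$ is a fundamental set for the subgroup of index $2$ in $G$ which
preserves $\Phi$.
\end{example}

In this example a translation changes a quadratic function by a linear one, and
the change is compensated by a permutation of the coordinates. The same device
was used by Krotov and Potapov \cite{KP} to construct propelinear perfect codes.
To prove Theorem \ref{thext} we remove errors of arbitrary degree, one degree at
a time. At each step the obstruction lives on the stabilizers of monomials. We
show in \S\ref{seccov} how to pass to a larger group of $I$-type for which
these stabilizers do no harm.

The dimensions which come out of the proof are bounded only by a tower of
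exponentials, and we have not tried to optimize them. We do show that there is
no bound in terms of $n$ and $|T|$ alone.

\begin{proposition}
\label{prlower}
For every $d$ there is an $m>0$ such that $\{0,m\}\subset\ZZ$ is not a
fundamental set for any group of isometries of $\ZZ^d$.
\end{proposition}

\section{Coverings of groups of $I$-type}
\label{seccov}

If a group $G$ acts on a finite set $Y$, then we write $g*v$ for the induced
linear action on $A^Y$. Thus $(g*v)_{gy}=v_y$. The following construction is
standard in the theory of set-theoretic solutions of the Yang-Baxter equation
(compare \cite{CJR,ESS}). We include the short proof.

\begin{lemma}
\label{lemlift}
Let $U$ be an abelian group, and let $G$ be a simply transitive group of
permutations of $U$ of the form $g(u)=g(0)+\lambda_g(u)$, where $\lambda_g$ is an
automorphism of $U$. Let $Y$ be a finite $G$-set, and let $\pi:A^Y\to U$ be a
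surjective homomorphism such that $\pi(g*v)=\lambda_g(\pi(v))$ for all $g,v$. Put
\[
G'=\{(w,g)\in A^Y\rtimes G\mid \pi(w)=g(0)\},
\]
and let $(w,g)$ act on $A^Y$ by $v\mapsto w+g*v$. Then
\begin{enumerate}
\item $G'$ is a group, and this action identifies it with a subgroup of
$A^Y\rtimes\Sym(Y)$ of $I$-type.
\item The map $\rho:G'\to G$, $(w,g)\mapsto g$, is a surjective homomorphism, and
$\pi\circ\gamma=\rho(\gamma)\circ\pi$ for all $\gamma\in G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pi(w+g*v)=\pi(w)+\lambda_g(\pi(v))$. Hence $(w,g)$ belongs to $G'$ if
and only if $\pi(w+g*v)=g(\pi(v))$ for all $v$. This condition is preserved by
products and inverses, so $G'$ is a subgroup of $A^Y\rtimes G$ and the formula in
(2) holds. For each $w\in A^Y$ there is exactly one $g\in G$ with $g(0)=\pi(w)$.
So $\gamma\mapsto\gamma(0)$ is a bijection $G'\to A^Y$. The action of $G'$ is
therefore simply transitive, and in particular faithful. Finally $\rho$ is
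surjective because $\pi$ is.
\end{proof}

In the rest of this section, and in \S\ref{secext}, $q>1$ is a power of a prime
$p$ and $A=\ZZ/q\ZZ$. A group $G\subset A^Y\rtimes\Sym(Y)$ of $I$-type has order
$q^{|Y|}$, so it is a finite $p$-group. We write $\sigma_g\in\Sym(Y)$ for the
linear part of $g\in G$.

Let $G$ and $G'$ be groups of $I$-type acting on $A^Y$ and $A^{Y'}$, where
$Y\subset Y'$. A \emph{covering} of $(G,Y)$ by $(G',Y')$ consists of a map
$r:Y'\to Y$ which is the identity on $Y$, and a surjective homomorphism
$\rho:G'\to G$, such that the map
\begin{equation}
\label{eqpi}
\pi:A^{Y'}\to A^Y,\qquad \pi(v)_y=\sum_{r(y')=y}v_{y'}
\end{equation}
satisfies $\pi\circ\gamma=\rho(\gamma)\circ\pi$ for all $\gamma\in G'$. Note that
$\pi$ is the identity on $A^Y$, and that a composite of coverings is a covering.

We need only one kind of covering. Given $(G,Y)$, put $Y'=Y\times G$ and let $G$
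act on $Y'$ by
\[
g(y,h)=(\sigma_gy,gh).
\]
Identify $Y$ with $Y\times\{1\}$, and let $r:Y'\to Y$ be the first projection.
Since $r$ is $G$-equivariant, Lemma \ref{lemlift} applies to the map
\eqref{eqpi} and yields a covering $(G',Y')$. We call it the \emph{unfolding} of
$(G,Y)$. By construction it has the following properties.
\begin{itemize}
\item[(a)] Each $\gamma\in G'$ acts by $v\mapsto\gamma(0)+\rho(\gamma)*v$.
\item[(b)] $G$ acts freely on $Y'$.
\item[(c)] The subsets $gY$ and $Y$ of $Y'$ are disjoint for all $g\in G$,
$g\neq1$.
\end{itemize}

The next lemma is the place where we use in an essential way that groups of
$I$-type act without fixed points.

\begin{lemma}
\label{lemtorsion}
Let $(G',Y')$ be the unfolding of $(G,Y)$. If $\gamma\in G'$ and $\gamma^p=1$,
then $\rho(\gamma)=1$.
\end{lemma}

\begin{proof}
Write $\gamma=(w,g)$ and suppose that $g\ne1$. Then $g$ has order $p$, and by (b)
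all its cycles on $Y'$ have length $p$. The equation
\[
0=\gamma^p(0)=w+g*w+\cdots+g^{p-1}*w
\]
says that the coordinates of $w$ add up to zero along each of these cycles.
Choose a point $y$ in each cycle, and define $v\in A^{Y'}$ by
\[
v_y=0,\qquad v_{g^iy}=w_{gy}+w_{g^2y}+\cdots+w_{g^iy}\quad(1\le i\le p-1).
\]
Then $v_{g^iy}=w_{g^iy}+v_{g^{i-1}y}$ for $1\le i\le p-1$. This also holds for
$i=p$, because the sum along the cycle vanishes. Hence $v=w+g*v=\gamma(v)$. But
$\gamma\neq1$ and $G'$ acts simply transitively, which is a contradiction.
\end{proof}

\begin{corollary}
\label{cortorsion}
For every $(G,Y)$ and every integer $e\ge1$ there is a covering $(G_1,Y_1)$ of
$(G,Y)$ such that every subgroup of $G_1$ of order at most $e$ lies in the kernel
of $G_1\to G$.
\end{corollary}

\begin{proof}
Consider a single unfolding, and let $i\ge1$. If $\gamma^{p^i}=1$, then Lemma
\ref{lemtorsion} applied to $\gamma^{p^{i-1}}$ gives $\rho(\gamma)^{p^{i-1}}=1$.
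Now choose $j$ with $p^j\ge e$, and let $(G_1,Y_1)$ be obtained from $(G,Y)$ by
$j$ successive unfoldings. Then each $\gamma\in G_1$ with $\gamma^{p^j}=1$ has
trivial image in $G$. As $G_1$ is a $p$-group, the order of a subgroup with at
most $e$ elements divides $p^j$.
\end{proof}

\section{Proof of Theorem \ref{thext}}
\label{secext}

We begin by attaching a degree to functions $A^Y\to E$. Since $(1+X)^q=1+X^q$ in
$\FF_p[X]$, the residue of $\binom si$ modulo $p$ depends only on $s$ modulo $q$
when $0\le i<q$. So for $\mu\in\{0,\ldots,q-1\}^Y$ we have a function
\[
A^Y\to\FF_p,\qquad u\mapsto\binom u\mu=\prod_{y\in Y}\binom{u_y}{\mu_y}.
\]
We call $\mu$ an \emph{exponent} and put $|\mu|=\sum_y\mu_y$. Permutations of $Y$
act on exponents in the same way as on $A^Y$. The matrix
$\bigl(\binom si\bigr)_{0\le s,i<q}$ is unitriangular, and so every function
$f:A^Y\to E$ has a unique expansion
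\[
f(u)=\sum_\mu\binom u\mu f[\mu],\qquad f[\mu]\in E.
\]
We write $\deg f\le e$ if $f[\mu]=0$ whenever $|\mu|>e$. Thus $\deg f\le0$ means
that $f$ is constant.

\begin{lemma}
\label{lemdeg}
Let $f:A^Y\to E$ satisfy $\deg f\le e$.
\begin{enumerate}
\item If $\gamma(u)=w+\sigma*u$ with $w\in A^Y$ and $\sigma\in\Sym(Y)$, then
$\deg(f\circ\gamma)\le e$, and $(f\circ\gamma)[\mu]=f[\sigma*\mu]$ for $|\mu|=e$.
\item If $\pi:A^{Y'}\to A^Y$ is as in \eqref{eqpi}, then $\deg(f\circ\pi)\le e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow from Vandermonde's identity
\[
\binom{s_1+\cdots+s_k}{i}=\sum_{i_1+\cdots+i_k=i}\binom{s_1}{i_1}\cdots
\binom{s_k}{i_k},
\]
in which $i_1,\ldots,i_k<q$ as soon as $i<q$. For $k=2$ it shows that
$\binom{w+\sigma*u}{\nu}$ is the sum of
$\binom{\sigma*u}{\nu}=\binom{u}{\sigma^{-1}*\nu}$ and a linear combination of
functions $\binom u\mu$ with $|\mu|<|\nu|$. This gives (1). The fibres of $r$ are
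disjoint, so the identity also expresses $\binom{\pi(v)}{\nu}$ as a sum of
functions $\binom v\mu$ with $|\mu|=|\nu|$. This gives (2).
\end{proof}

The following proposition is the inductive step.

\begin{proposition}
\label{prstep}
Let $G\subset A^Y\rtimes\Sym(Y)$ be of $I$-type and let $e\ge1$. Suppose that
$\Phi:A^Y\to E$ satisfies
\[
\deg(\Phi\circ g-\Phi)\le e\qquad\text{for all $g\in G$.}
\]
Then there are a covering $(G_2,Y_2)$ of $(G,Y)$ and a map $\Phi_2:A^{Y_2}\to E$
extending $\Phi$, such that
\[
\deg(\Phi_2\circ\gamma-\Phi_2)\le e-1\qquad\text{for all $\gamma\in G_2$.}
\]
\end{proposition}

\begin{proof}
Let $(G_1,Y_1)$ be as in Corollary \ref{cortorsion}, and let $(G_2,Y_2)$ be its
unfolding. Denote the associated homomorphisms by $\rho_1:G_1\to G$ and
$\rho_2:G_2\to G_1$. Let $\pi:A^{Y_2}\to A^Y$ belong to the composite covering,
and put $\Psi=\Phi\circ\pi$. This map extends $\Phi$. We will correct it by a
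function of degree at most $e$ which vanishes on $A^Y$.

\smallskip
\noindent\emph{Step 1. The leading terms of the error form a cocycle.}
For $g\in G_1$ put
\[
c_g=(\Phi\circ\rho_1(g)-\Phi)\circ\pi.
\]
Then $\deg c_g\le e$ by Lemma \ref{lemdeg}(2), and $c_g=0$ if $\rho_1(g)=1$.
Furthermore
\begin{equation}
\label{eqerror}
\Psi\circ\gamma-\Psi=c_{\rho_2(\gamma)}\qquad\text{for all $\gamma\in G_2$.}
\end{equation}
Let $g,h\in G_1$, and choose $\gamma,\delta\in G_2$ with $\rho_2(\gamma)=g$ and
$\rho_2(\delta)=h$. From
\[
\Psi\circ\gamma\delta-\Psi=(\Psi\circ\gamma-\Psi)\circ\delta
+(\Psi\circ\delta-\Psi)
\]
we get $c_{gh}=c_g\circ\delta+c_h$. Let $M$ be the set of exponents
$\mu\in\{0,\ldots,q-1\}^{Y_2}$ with $|\mu|=e$. The group $G_1$ acts on $Y_2$, and
hence on $M$. By (a) the linear part of $\delta$ is given by the action of $h$.
So Lemma \ref{lemdeg}(1) yields
\begin{equation}
\label{eqcocycle}
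c_{gh}[\mu]=c_g[h*\mu]+c_h[\mu]\qquad\text{for all $g,h\in G_1$, $\mu\in M$.}
\end{equation}

\smallskip
\noindent\emph{Step 2. The cocycle vanishes on stabilizers.}
Let $\mu\in M$, and let $S\subset G_1$ be its stabilizer. The support
$\{y\in Y_2\mid\mu_y\neq0\}$ is non-empty, it has at most $e$ elements, and it is
stable under $S$. By (b), $S$ acts freely on it. Hence $|S|\le e$, and so
$\rho_1(S)=1$ by the choice of $G_1$. We conclude that
\begin{equation}
\label{eqstab}
c_s=0\qquad\text{whenever $s\in G_1$ fixes an element of $M$.}
\end{equation}

\smallskip
\noindent\emph{Step 3. The cocycle is a coboundary.}
This is an instance of Shapiro's lemma, but we need an explicit form of it. Let
$M_1$ be the set of those $\mu\in M$ whose support lies in $Y_1$. By (c),
distinct elements of $M_1$ lie in distinct $G_1$-orbits. So we may choose a set
$R$ of representatives for the $G_1$-orbits in $M$ such that $M_1\subset R$.
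Define $b:M\to E$ by
\[
b(h*\mu)=c_h[\mu]\qquad(h\in G_1,\ \mu\in R).
\]
If $s$ fixes $\mu$, then $c_{hs}[\mu]=c_h[\mu]$ by \eqref{eqcocycle} and
\eqref{eqstab}. Hence $b$ is well defined. It vanishes on $R$, and in particular
on $M_1$. For $\nu=h*\mu$ with $\mu\in R$, equation \eqref{eqcocycle} reads
\begin{equation}
\label{eqcob}
b(g*\nu)-b(\nu)=c_g[\nu].
\end{equation}
Thus \eqref{eqcob} holds for all $g\in G_1$ and all $\nu\in M$.

\smallskip
\noindent\emph{Step 4. The correction.}
Put
\[
F(v)=\sum_{\nu\in M}\binom v\nu b(\nu),\qquad\Phi_2=\Psi-F.
\]
If $v\in A^{Y_1}$, then $\binom v\nu=0$ for $\nu\in M\setminus M_1$, while
$b(\nu)=0$ for $\nu\in M_1$. So $F$ vanishes on $A^{Y_1}\supset A^Y$, and $\Phi_2$
extends $\Phi$.

Let $\gamma\in G_2$ and $g=\rho_2(\gamma)$. By \eqref{eqerror},
\[
\Phi_2\circ\gamma-\Phi_2=c_g-(F\circ\gamma-F).
\]
By (a) and Lemma \ref{lemdeg}(1), the right hand side has degree at most $e$, and
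its coefficient at $\nu\in M$ is $c_g[\nu]-b(g*\nu)+b(\nu)$. This is zero by
\eqref{eqcob}. Hence the degree is at most $e-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thext}]
Start with $Y=\{1,\ldots,n\}$ and $\Phi=\varphi$, and take for $G$ the group of all
translations of $A^n$. Every function on $A^n$ has degree at most $n(q-1)$. So we
may apply Proposition \ref{prstep} successively for
$e=n(q-1),\ldots,2,1$. We end with a group $G\subset A^Y\rtimes\Sym(Y)$ of
$I$-type and an extension $\Phi$ of $\varphi$ such that $\Phi\circ g-\Phi$ is a
constant $\chi(g)$ for each $g\in G$. This is \eqref{eqhom}. From
\[
\Phi(gh(u))=\Phi(h(u))+\chi(g)=\Phi(u)+\chi(h)+\chi(g)
\]
it follows that $\chi$ is a homomorphism.
\end{proof}

\section{Proof of Theorems \ref{thmain} and \ref{thfinite}}

We pass from \eqref{eqhom} to fundamental sets by means of the following
observation.

\begin{lemma}
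\label{lemfund}
Let a group $G$ act simply transitively on a set $X$. Let $\chi:G\to E$ be a
homomorphism to an abelian group, and let $\Phi:X\to E$ satisfy
$\Phi(g(x))=\Phi(x)+\chi(g)$ for all $g,x$. If $\Phi$ maps $T\subset X$
bijectively onto $E$, then $T$ is a fundamental set for $\ker\chi$.
\end{lemma}

\begin{proof}
Let $x\in X$. For each $t\in T$ there is a unique $g\in G$ with $g(t)=x$. It lies
in $\ker\chi$ if and only if $\Phi(t)=\Phi(x)$, and this happens for exactly one
$t$.
\end{proof}

If $T$ is a fundamental set for $\Gamma$ in $A^d$, then it is a fundamental set
for $\Gamma\times A$ in $A^{d+1}$, where the second factor translates the last
coordinate. This operation does not change the group of linear parts, or their
determinants. So in both theorems it is enough to find one suitable $d$.

\begin{proof}[Proof of Theorem \ref{thfinite}]
Write $|T|=p^a$ and put $E=\FF_p^a$. Choose a map $\varphi:(\ZZ/q\ZZ)^n\to E$
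whose restriction to $T$ is bijective, and let $Y,G,\chi,\Phi$ be given by Theorem
\ref{thext}. By Lemma \ref{lemfund}, $T$ is a fundamental set for $\ker\chi$ in
$(\ZZ/q\ZZ)^Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Let $T_1,\ldots,T_k\subset\ZZ^n$ be pairwise disjoint tiles of cardinality $m$,
and let $S$ be their union. If $m=1$ we take $\Gamma=\ZZ^d$. So assume that
$m>1$ and write $m=\prod_pp^{a_p}$. Here and below $p$ runs through the prime
divisors of $m$. Put
\[
E_p=\FF_p^{a_p},\qquad E=\prod_pE_p,
\]
and choose a map $\varphi=(\varphi_p)_p:S\to E$ whose restriction to each $T_i$ is
bijective.

We first treat the primes separately. Let $q_p>1$ be a power of $p$ such that
reduction modulo $q_p$ is injective on $S$. Then there is a map
$(\ZZ/q_p\ZZ)^n\to E_p$ which takes the residue of $t$ to $\varphi_p(t)$ for all
$t\in S$. Theorem \ref{thext}, applied to this map, gives a set
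$Y_p\supset\{1,\ldots,n\}$, a $p$-group $G_p$ of $I$-type acting on
$U_p=(\ZZ/q_p\ZZ)^{Y_p}$, and maps $\Phi_p:U_p\to E_p$ and $\chi_p:G_p\to E_p$.

The group $G=\prod_pG_p$ acts simply transitively on $U=\prod_pU_p$ by affine
maps. The product maps $\Phi:U\to E$ and $\chi:G\to E$ satisfy
$\Phi(g(u))=\Phi(u)+\chi(g)$. We now lift this action to a lattice. Put
\[
Y=\{0,1\}\times\prod_pY_p,
\]
and let $G$ act on $Y$, trivially on the first factor and through the linear
parts of $G_p$ on the factor $Y_p$. Denote standard basis vectors by
$\mathbf e_y$, and define
\[
\pi:\ZZ^Y\to U,\qquad
\pi\bigl(\mathbf e_{(\epsilon,(y_p)_p)}\bigr)=(\mathbf e_{y_p})_p.
\]
This homomorphism intertwines the linear actions of $G$. Its image projects onto
each $U_p$, and the orders of the $U_p$ are pairwise coprime, so $\pi$ is
surjective. Lemma \ref{lemlift}, with $A=\ZZ$, gives a group
$G'\subset\ZZ^Y\rtimes\Sym(Y)$ of $I$-type and a homomorphism $\rho:G'\to G$ such
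that
\[
\Phi(\pi(\gamma(v)))=\Phi(\pi(v))+\chi(\rho(\gamma))
\qquad\text{for all $\gamma\in G'$, $v\in\ZZ^Y$.}
\]

Put $d=|Y|$, and number the elements of $Y$ in such a way that the $i$-th one is
$(0,(i)_p)$ for $1\le i\le n$. Then $\ZZ^Y=\ZZ^d$, and $\pi$ sends $t\in\ZZ^n$ to
the family of its residues modulo the $q_p$. So $\Phi\circ\pi$ agrees with
$\varphi$ on $S$. By Lemma \ref{lemfund}, each $T_i$ is a fundamental set in
$\ZZ^d$ for
\[
\Gamma=\ker(\chi\circ\rho).
\]

To pass to $\RR^d$ we use integer parts, as in \cite[\S5]{GV}. The cubes
$v+[0,1)^d$ with $v\in\ZZ^d$ form a partition of $\RR^d$, and an element $\gamma$
of $\ZZ^d\rtimes\Sym_d$ maps $v+[0,1)^d$ bijectively onto $\gamma(v)+[0,1)^d$.
Hence $T_i+[0,1)^d$ is a fundamental set for $\Gamma$ in $\RR^d$. This proves (1).

It follows that $\Gamma$ acts freely and cocompactly on $\RR^d$. It is discrete
because $\ZZ^d\rtimes\Sym_d$ is. So $\Gamma$ is a Bieberbach group. The linear
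part of $\gamma\in\Gamma$ is the permutation of $Y$ induced by $\rho(\gamma)$.
This permutation acts in the same way on $\{0\}\times\prod_pY_p$ and on
$\{1\}\times\prod_pY_p$, so it is even. This proves (2). Finally the holonomy
group is a quotient of the subgroup $\rho(\Gamma)$ of $\prod_pG_p$, and $G_p$ is a
$p$-group. This proves~(3).
\end{proof}

\section{Proof of Proposition \ref{prlower}}

Let $m$ be a positive common multiple of $1,2,\ldots,2^{d+1}d!$. Suppose that
$\{0,m\mathbf e_1\}$ is a fundamental set for a group $\Gamma$ of isometries of
$\ZZ^d$. The linear parts of the elements of $\Gamma$ are signed permutation
matrices. So the subgroup $\Lambda\subset\ZZ^d$ of translations in $\Gamma$ has
index at most $2^dd!$ in $\Gamma$. Since $\Gamma$ has two orbits on $\ZZ^d$, the
group $\Lambda$ has at most $2^{d+1}d!$ orbits. In other words
$[\ZZ^d:\Lambda]\le2^{d+1}d!$. This index divides $m$, and therefore
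$m\mathbf e_1\in\Lambda$. Thus $0$ and $m\mathbf e_1$ lie in the same
$\Gamma$-orbit, which is a contradiction.\qed

\end{document}
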